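\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=1.9cm,right=1.9cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ess}{\chi^{\mathrm{ess}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{The essential strata of a torus action and their equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
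\maketitle

\begin{abstract}
We characterize those strata of a torus action on a compact space which the rational equivariant cohomology algebra recognizes regardless of the ambient space. These essential strata include the ramified strata of Goertsches and Zoller, and can be far more numerous. We also show, with no condition on the action, that the equivariant cohomology of every stratum is encoded as a $\mathbb{Z}/2$-graded algebra. For fixed point components this is all that is encoded. For Hamiltonian actions we recover the gradings and the restriction maps with the help of the equivariant symplectic class. Finally, an inessential stratum can be forced by the cohomology of a particular space, and deciding when this happens contains the Prouhet--Tarry--Escott problem.
\end{abstract}

\section{Introduction}

The equivariant cohomology algebra determines a toric manifold, by Masuda \cite{M}, and the graph of a GKM manifold, by Franz--Yamanaka \cite{FY}. For a general action of a compact torus $T$ on a compact space $X$, Quillen \cite{Q} and Allday \cite{All} showed that $H_T^*(X)$ determines the components of the fixed point sets $X^U$ of the subtori $U\subset T$, indexed by $U$, together with their incidences. This does not tell us when a component of $X^U$ is already fixed by a larger torus. It therefore falls short of the connected orbit type stratification, that is, the poset $\chi$ of all these components, called strata, in which a stratum $C$ is labelled by the largest subtorus $\lambda(C)$ fixing it pointwise.

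Goertsches and Zoller \cite{GZ} proved two main results in this direction. First, $H_T^*(X)$ encodes the labelled subposet of ramified strata, which is generated from the minimal strata by repeatedly passing to a minimal stratum containing two given ones \cite[Theorem 3.16]{GZ}. Second, it encodes the equivariant cohomology of all strata, provided that $X$ is a closed, orientable, equivariantly formal manifold whose cohomology surjects onto that of each fixed point component \cite[Theorem 4.6]{GZ}. In this paper we find the optimal replacement for ramification in the first result, and we determine what remains of the second when all of its hypotheses are dropped.

Regard $R=H^*(BT)$ as the ring of polynomials on the rational Lie algebra $\ft$. The vectors $v\in\ft$ for which the derivative $\partial_v$ extends to a derivation of $H_T^*(C)$ span a subtorus $\kappa(C)\supset\lambda(C)$. We call $C$ \emph{essential} if $\kappa(C)=\lambda(C)$. Our first result is Theorem \ref{thm:poset}.

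\begin{thm*}
The equivariant cohomology of a compact $T$-space encodes the labelled poset of essential strata. Every ramified stratum is essential. If a stratum $C$ is not essential, then $C$ carries another $T$-action with the same equivariant cohomology algebra and with no stratum labelled $\lambda(C)$.
\end{thm*}

So a $T$-space is recognized in every space in which it occurs as a stratum if and only if it is essential. The difference from ramification can be arbitrarily large. In Example \ref{ex:twistor}, the intersection lattice of any rational central hyperplane arrangement occurs as the stratification of a closed manifold in which all strata are essential and only one is ramified.

We write $\cong_2$ for an isomorphism of algebras which is only required to preserve the parity of degrees. The next statement is part of Corollary \ref{cor:manifold}. The corresponding result \cite[Corollary 3.19]{GZ} assumes that the sets $C^T$ in it are disconnected.

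\begin{cor*}
Let $M$ be a closed equivariantly formal $T$-manifold. All strata are essential, so that all of $\chi$ is encoded, if and only if $H^*(C)\not\cong_2H^*(C^T)$ for every stratum $C$ whose label has codimension $1$.
\end{cor*}

In Section \ref{sec:cohom} we turn to the cohomology of the strata and prove Theorem \ref{thm:mod2}.

\begin{thm*}
For every compact $T$-space $X$, every subtorus $U$ and every component $C$ of $X^U$, the algebra $H_T^*(X)$ encodes $H_T^*(C)$ as a $\mathbb{Z}/2$-graded $R$-algebra.
\end{thm*}

For $U=T$ this follows from the classical evaluation of equivariant cohomology at a generic point of $\ft$, see \cite{P,AP}. For other $U$, evaluation yields only a completion of the algebra, and the task is to undo the completion. The theorem has a converse for fixed point components (Proposition \ref{prop:converse}): any two finite connected complexes with $H^*(F)\cong_2H^*(F')$ occur as corresponding fixed point components of two spaces with isomorphic equivariant cohomology.

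Further hypotheses are therefore needed to recover the gradings. Theorem \ref{thm:diagram} gives a criterion which contains the cohomological part of \cite[Theorem 4.6]{GZ} and uses neither smoothness nor freeness. With Theorem \ref{thm:kaehler} it removes the surjectivity hypothesis for Hamiltonian actions, in the following form.

\begin{thm*}
An isomorphism $\varphi\colon H_T^*(M)\to H_T^*(M')$ between the equivariant cohomologies of closed Hamiltonian $T$-manifolds identifies their labelled stratifications.
\begin{enumerate}[(i)]
\item If $\varphi$ preserves the equivariant symplectic class, then it induces graded isomorphisms between the equivariant cohomologies of corresponding strata, compatible with all restriction maps.
\item If $M$ and $M'$ are K\"ahler $T$-manifolds, then corresponding strata have isomorphic graded equivariant cohomology algebras, with no condition on $\varphi$.
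\end{enumerate}
\end{thm*}

We do not know whether the condition on $\varphi$ in (i) is necessary.

One might hope that the first theorem is optimal for each individual $X$, in the sense that every inessential stratum is absent from some space with the same algebra. In Section \ref{sec:individual} we show that this is true for circle actions and false for $T^2$, even when $X$ is a closed manifold. We have no general criterion for this finer question. We answer it completely for a family of $T^2$-spaces, where it turns out to be the Prouhet--Tarry--Escott problem.

\section{Preliminaries}

Let $T$ be a compact torus and $\ft=\pi_1(T)\otimes\Q$. Subtori $U\subset T$ correspond to subspaces $\fu\subset\ft$, and $R=H^*(BT)$ is the polynomial ring on $\ft$ with the linear forms in degree $2$. We use Alexander--Spanier cohomology with rational coefficients, which agrees with singular cohomology on the locally contractible spaces of \cite{GZ}. All $T$-spaces are compact Hausdorff with finite-dimensional cohomology. Actions on manifolds are smooth. An isomorphism of equivariant cohomologies means an isomorphism of graded $R$-algebras, while $\cong_2$ denotes a parity preserving isomorphism of $R$-algebras, or of $\Q$-algebras in the case of ordinary cohomology.

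\begin{defn}[\cite{GZ}]
A \emph{stratum} of $X$ is a component of $X^U$ for some subtorus $U$. The strata form a poset $\chi=\chi(X)$ under inclusion. The \emph{label} $\lambda(C)$ is the identity component of the kernel of the action on $C$. The \emph{ramified} strata form the smallest subset $\overline\chi\subset\chi$ which contains the minimal strata and, with any two distinct elements, every stratum that is minimal among those containing both.
\end{defn}

A stratum $C$ is a component of $X^{\lambda(C)}$. Hence $D\subsetneq C$ implies $\lambda(C)\subsetneq\lambda(D)$, and every stratum contains a minimal one.

The space $X$ is \emph{equivariantly formal} if $H_T^*(X)$ is $R$-free, or equivalently if $\dim H^*(X^T)=\dim H^*(X)$. Then $H^*(X)=H_T^*(X)/R^{>0}H_T^*(X)$, and every stratum is equivariantly formal and contains a fixed point, see \cite[Lemma 2.4, Proposition 2.8]{GZ}.

Let $S_U\subset R$ be the multiplicative set generated by the linear forms which do not vanish identically on $\fu$. We use Borel localization in the following form \cite[Theorem 3.2.6, Section 3.10]{AP}.

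\begin{thm}\label{thm:loc}
For every subtorus $U$, the cohomology of $X^U$ is finite-dimensional, $H_T^*(X^U)$ is a finitely generated $R$-module, and $S_U^{-1}H_T^*(X)\to S_U^{-1}H_T^*(X^U)$ is an isomorphism.
\end{thm}

A splitting $T=U\times L$ gives $R=R_U\otimes R_L$, where $R_U=H^*(BU)$ and $R_L=H^*(BL)$. If $U$ acts trivially on $C$, then
\begin{equation}\label{eq:kuenneth}
H_T^*(C)=R_U\otimes H_L^*(C).
\end{equation}
For $u\in\fu$, evaluation $R_U\to\Q$ at $u$ turns this algebra into $H_L^*(C)$. It turns $s\in R$ into a polynomial on $\fl$ with constant term $s(u)$. For each $s\in S_U$ there is $u\in\fu$ with $s(u)\neq0$.

\begin{lem}\label{lem:regular}
\begin{enumerate}[(i)]
\item The elements of $S_U$ act injectively on $R_U\otimes N$ for every nonnegatively graded $R_L$-module $N$.
\item If $C$ is connected and fixed by $U$, then $S_U^{-1}H_T^*(C)$ has exactly the two idempotents $0$ and $1$.
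\end{enumerate}
\end{lem}

\begin{proof}
On the component of lowest $N$-degree, $s\in S_U$ acts by its restriction to $\fu$, which is nonzero. This proves (i). Let $\mathbb{K}$ be the fraction field of $R_U$. By (i), $S_U^{-1}H_T^*(C)$ embeds in $\prod_k\mathbb{K}\otimes H_L^k(C)$. An idempotent of this ring has constant term $0$ or $1$. If the constant term is $0$, then the idempotent vanishes, as its lowest term shows. This proves (ii).
\end{proof}

The following proposition is a form of the results of \cite{Q,All}, and of \cite[Theorems 3.9, 3.11]{GZ}.

\begin{prop}\label{prop:corr}
An isomorphism $\varphi\colon H_T^*(X)\to H_T^*(Y)$ induces bijections $\varphi_U$ from the components of $X^U$ to those of $Y^U$, and isomorphisms
\begin{equation}\label{eq:localiso}
S_U^{-1}H_T^*(C)\cong S_U^{-1}H_T^*(\varphi_U(C)).
\end{equation}
If $U\subset V$, and $C$, $D$ are components of $X^U$, $X^V$ respectively, then $D\subset C$ if and only if $\varphi_V(D)\subset\varphi_U(C)$.
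\end{prop}

\begin{proof}
By Theorem \ref{thm:loc}, $S_U^{-1}H_T^*(X)$ is the product of the rings $S_U^{-1}H_T^*(C)$. By Lemma \ref{lem:regular} their units $1_C$ are its primitive idempotents, so $\varphi$ matches the factors. For $U\subset V$ we have $S_U\subset S_V$, and $D\subset C$ if and only if $1_C1_D\neq0$ in $S_V^{-1}H_T^*(X)$.
\end{proof}

\section{Orbit type stratification}\label{sec:poset}

Proposition \ref{prop:corr} does not say whether $\varphi_U(C)$ has the same label as $C$. In this section we show that it does when $C$ is essential.

\begin{defn}\label{defn:essential}
A vector $v\in\ft$ \emph{lifts} to a graded $R$-algebra $B$ if there is a parity preserving $\Q$-linear derivation $D$ of $B$ with $D(\alpha\cdot1)=\alpha(v)\cdot1$ for all $\alpha\in R^2$. For a connected $T$-space $C$, the vectors which lift to $H_T^*(C)$ form a subspace, and we denote the corresponding subtorus by $\kappa(C)$. We call $C$ \emph{essential} if $\kappa(C)=\lambda(C)$. The essential strata form the subposet $\ess\subset\chi$.
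\end{defn}

Differentiating the first factor in \eqref{eq:kuenneth} shows that $\lambda(C)\subset\kappa(C)$. The homogeneous components of a derivation are derivations, so we may always take $D$ to have degree $-2$. Clearly $\kappa(C)$ depends only on the $\cong_2$-class of $H_T^*(C)$.

\begin{lem}\label{lem:local}
Let $C$ be connected and fixed by $U$. Then $v$ lifts to $H_T^*(C)$ if and only if it lifts to $S_U^{-1}H_T^*(C)$. Consequently $\kappa(\varphi_U(C))=\kappa(C)$ in Proposition \ref{prop:corr}.
\end{lem}

\begin{proof}
Derivations extend to localizations, which gives one direction. For the other, write $T=U\times L$ and $B=H_T^*(C)\subset S_U^{-1}B$. Vectors in $\fu$ lift to $B$, so we may assume $v\in\fl$. Let $D$ be a lift of $v$ to $S_U^{-1}B$. As $B$ is a finitely generated algebra, $sD(B)\subset B$ for some $s\in S_U$. The derivation $sD$ is $R_U$-linear. Evaluating at $u\in\fu$ with $s(u)\neq0$, we obtain a derivation $\overline D$ of $H_L^*(C)$ with
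\[\overline D(\alpha\cdot1)=\alpha(v)s(u)\cdot 1+(\text{terms of positive degree}),\qquad\alpha\in R_L^2.\]
The degree $-2$ component of $\overline D/s(u)$, extended $R_U$-linearly, is a lift of $v$ to $B$. The last assertion follows from \eqref{eq:localiso}.
\end{proof}

\begin{lem}\label{lem:split}
Let $C$ be a connected $T$-space and $T=K\times L$ with $K\subset\kappa(C)$. Then $H_T^*(C)\cong R_K\otimes H_L^*(C)$. In other words $H_T^*(C)\cong H_T^*(\widetilde C)$, where $\widetilde C$ is the space $C$ with $T$ acting through the projection onto $L$.
\end{lem}

\begin{proof}
We use induction on $\dim K$. Write $K=S^1\times K'$ and $T'=K'\times L$, so that $R=\Q[t]\otimes R_{T'}$. By assumption $B=H_T^*(C)$ has an $R_{T'}$-linear derivation $D$ of degree $-2$ with $Dt=1$. It is locally nilpotent, and so
\[B=\bigoplus_{j\geq0}t^j\ker D.\]
Indeed, $\pi(b)=\sum_j(-t)^jD^jb/j!$ lies in $\ker D$ and $b=\sum_jt^j\pi(D^jb)/j!$, and applying powers of $D$ shows that the sum is direct.

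In particular, multiplication by $t$ is injective. The Gysin sequence of the circle bundle $ET\times_{T'}C\to ET\times_TC$ gives $H_{T'}^*(C)=B/tB\cong\ker D$. Thus $B\cong\Q[t]\otimes H_{T'}^*(C)$. Lifts of vectors tangent to $K'$ annihilate $t$ and descend to $B/tB$. Hence the induction hypothesis applies to the $T'$-space $C$.
\end{proof}

\begin{prop}\label{prop:core}
For every stratum $C$, the set $C^{\kappa(C)}$ is an essential stratum with label $\kappa(C)$. It contains every essential stratum which is contained in $C$.
\end{prop}

\begin{proof}
Let $K=\kappa(C)$, and let $\varphi\colon H_T^*(C)\to H_T^*(\widetilde C)$ be given by Lemma \ref{lem:split}. As $\widetilde C^K=\widetilde C$, Proposition \ref{prop:corr} shows that $C^K$ is nonempty and connected, hence a stratum. Lemma \ref{lem:local} gives
\[K\subset\lambda(C^K)\subset\kappa(C^K)=\kappa(\widetilde C)=K.\]
Now let $D\subset C$ be an essential stratum with label $V$. It is a component of $C^V$, and $K$ acts trivially on $\varphi_V(D)\subset\widetilde C$. Therefore $K\subset\kappa(\varphi_V(D))=\kappa(D)=V$, and $D\subset C^K$.
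\end{proof}

\begin{thm}\label{thm:poset}
Let $X$ and $Y$ be compact $T$-spaces.
\begin{enumerate}[(i)]
\item Every isomorphism $\varphi\colon H_T^*(X)\to H_T^*(Y)$ induces a label preserving isomorphism of posets $\ess(X)\to\ess(Y)$, given by $C\mapsto\varphi_{\lambda(C)}(C)$.
\item Every ramified stratum is essential.
\item If $C$ is not essential, then there is a $T$-action on $C$ with isomorphic equivariant cohomology and no stratum labelled $\lambda(C)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C$ be essential with label $U$, and put $C'=\varphi_U(C)$. Then
\[U\subset\lambda(C')\subset\kappa(C')=\kappa(C)=U\]
by Lemma \ref{lem:local}. So $C'$ is essential with label $U$. The map preserves inclusions by Proposition \ref{prop:corr}, and $\varphi^{-1}$ induces its inverse. This proves (i).

By Proposition \ref{prop:core}, a stratum $C$ equals $C^{\kappa(C)}$ if it is minimal, or minimal among the strata containing two given essential strata. This proves (ii). For (iii) take $\widetilde C$ with $K=\kappa(C)$. All of its labels contain $\kappa(C)\supsetneq\lambda(C)$.
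\end{proof}

\begin{rem}
The reconstruction from $A=H_T^*(X)$ is explicit. The essential strata correspond to the pairs $(U,\epsilon)$, where $\epsilon$ is a primitive idempotent of $S_U^{-1}A$ and the vectors lifting to $\epsilon S_U^{-1}A$ are exactly those in $\fu$. We have $(V,\delta)\leq(U,\epsilon)$ if and only if $U\subset V$ and $\delta\epsilon\neq0$ in $S_V^{-1}A$.
\end{rem}

For labels of codimension $1$, essential strata can be recognized in ordinary cohomology.

\begin{prop}\label{prop:codim1}
Suppose that $\lambda(C)$ has codimension $1$. Then $C$ is essential if and only if $H^*(C)\not\cong_2H^*(C^T)$.
\end{prop}

\begin{proof}
Write $T=U\times L$ with $U=\lambda(C)$, and put $R_L=\Q[t]$ and $B=H_L^*(C)$. Localization gives $B[t^{-1}]=H^*(C^T)[t^{\pm1}]$, so $B/(t-1)B\cong_2H^*(C^T)$. If $C$ is not essential, then $H_T^*(C)\cong R\otimes H^*(C)$ by Lemma \ref{lem:split}. Dividing by $R_U^{>0}$ and $t-1$ yields $H^*(C^T)\cong_2H^*(C)$.

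Conversely, suppose $H^*(C)\cong_2H^*(C^T)$. Then $B$ is free and $B/tB=H^*(C)$. Consider the map of finitely generated free graded $\Q[t]$-modules
\[d\colon\mathrm{End}^{\mathrm{ev}}(B)\longrightarrow\mathrm{Hom}^{\mathrm{ev}}(B\otimes B,B),\qquad dg(a,b)=g(ab)-g(a)b-ag(b),\]
where $\mathrm{End}$, $\mathrm{Hom}$ and $\otimes$ are taken over $\Q[t]$. The kernels of its reductions modulo $t$ and $t-1$ are the spaces of even derivations of $H^*(C)$ and $H^*(C^T)$. They have the same dimension. Hence the two reductions of the graded module $\operatorname{coker}d$ have the same dimension, and $\operatorname{coker}d$ is free.

Let $\partial\colon B\to B$ differentiate the coefficients with respect to a homogeneous $\Q[t]$-basis. The expression $\beta(a,b)=\partial(ab)-\partial(a)b-a\partial(b)$ is $\Q[t]$-bilinear. The ring $H^*(C^T)[t^{\pm1}]$ has the derivation $\partial'=d/dt$. The map $\partial-\partial'$ is $\Q[t^{\pm1}]$-linear, and $\beta=d(\partial-\partial')$ after inverting $t$. Thus $\beta$ is torsion in $\operatorname{coker}d$, and so $\beta=dg$ for some $g$. Now $\partial-g$ is a derivation of $B$ which sends $t$ to $1$. It follows that $\kappa(C)=T$.
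\end{proof}

\begin{cor}\label{cor:manifold}
Let $M$ be a closed $T$-manifold. Then $\chi=\ess$ if and only if every stratum $C$ containing a minimal stratum $F$ with $\dim\lambda(F)=\dim\lambda(C)+1$ is essential. If every stratum contains a fixed point, this is equivalent to $H^*(C)\not\cong_2H^*(C^T)$ for all $C$ whose label has codimension $1$.
\end{cor}

\begin{proof}
Necessity is clear. Assume the condition, let $C$ be any stratum, and put $C_0=C^{\kappa(C)}$. Choose a minimal stratum $F\subset C_0$ and $p\in F$. As a representation of $V=\lambda(F)$, the space $T_pC$ is the sum of $T_pF$ and nontrivial irreducible summands. Each such summand is fixed by a subtorus $H$ of codimension $1$ in $V$ with $\lambda(C)\subset H$. The component of $M^H$ through $p$ has label $H$, so it is essential. It lies in $C$, and hence in $C_0$ by Proposition \ref{prop:core}. Thus $T_pC_0=T_pC$ and $C_0=C$. The second statement follows from Proposition \ref{prop:codim1}.
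\end{proof}

\begin{ex}\label{ex:twistor}
Let $E\to S^4$ be the real vector bundle of rank $3$ whose sphere bundle is the twistor space $\C P^3$. Let $W$ be any complex representation of $T$ with $W^T=0$, and let $M=S(E\oplus W)$, with $T$ acting only on $W$. (Sphere bundles of this kind are a classical source of examples, compare \cite[Chapter VII]{B}.) The strata are the bundles $S(E\oplus W^U)$. So $\chi$ is the intersection lattice of the kernels of the weights of $W$. The fixed point set $\C P^3$ is the only minimal stratum, and hence the only ramified one.

If $\dim_\C W^U=m\geq1$, the cohomology of $S(E\oplus W^U)$ has a basis $1,y,x,xy$ with $|y|=4$, $|x|=2m+2$ and $y^2=0$. For degree reasons, all products of three classes of positive degree vanish. This is false in $H^*(\C P^3)$. By Corollary \ref{cor:manifold} all strata are essential, and the whole lattice is encoded in $H_T^*(M)$.

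The sphere $S(\RR^3\oplus W)$ has the same labelled poset, but its only essential stratum is $S^2$, by \cite[Example 3.12]{GZ}. Thus being essential is not a combinatorial property.
\end{ex}

\section{Cohomology}\label{sec:cohom}

We begin with the algebraic step which undoes the completion. Comparing gradings by means of the conjugacy of maximal split tori is a known device, used for instance in \cite{Co}.

\begin{lem}\label{lem:bigrading}
Let $Q$ be a polynomial ring over $\Q$ on finitely many generators of degree $2$, and let $\fm=Q^{>0}$. Let $B,B'$ be nonnegatively graded, graded commutative $Q$-algebras which are finitely generated as modules. Suppose that $B/\fm^nB\cong_2B'/\fm^nB'$ as $Q$-algebras for all $n$. Then there is a bigraded $Q$-algebra
\[\mathbb B=\bigoplus_{i\equiv j\bmod2}\mathbb B^{i,j},\]
with $Q^2$ acting in bidegree $(2,2)$, which is isomorphic to $B$ when graded by $i$ and to $B'$ when graded by $j$. In particular $B\cong_2B'$.
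\end{lem}

\begin{proof}
Choose $N$ such that the generators and relations of minimal graded presentations of the modules $B,B'$ have degree at most $N$. Fix $n>2N$, and identify $B/\fm^nB$ and $B'/\fm^nB'$ with a single finite-dimensional algebra $E$. It carries two gradings $\deg$ and $\deg'$.

Let $G$ be the linear algebraic group over $\Q$ of pairs $(g,z)$, where $z\in\mathbb G_m$ and $g$ is a parity preserving algebra automorphism of $E$ with $g(\alpha x)=z^2\alpha g(x)$ for $\alpha\in Q^2$, $x\in E$. The gradings define cocharacters $\gamma(z)=(z^{\deg},z)$ and $\gamma'(z)=(z^{\deg'},z)$. Any two maximal $\Q$-split tori of $G$ are conjugate under $G(\Q)$ \cite[Theorem C.2.3]{CGP}. So there is $h=(g,z_0)\in G(\Q)$ such that $h\gamma'h^{-1}$ commutes with $\gamma$. Replacing $h$ by $\gamma(z_0)^{-1}h$, we may assume $z_0=1$, so that $g$ is $Q$-linear. After changing the identification by $g$, the two gradings form a bigrading of $E$.

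Choose bihomogeneous elements $x_k\in E$ which map to a basis of $E/\fm E$. Both of their degrees are at most $N$. Lift them to homogeneous elements $b_k\in B$ and $b_k'\in B'$. These are minimal sets of module generators. Consider an expression
\[\rho=q+\sum_kq_kX_k+\sum_{k,l}q_{kl}X_kX_l\]
whose coefficients lie in $Q^{\leq2N}$. Then $\rho(b)\in B^{\leq4N}$ and $\rho(b')\in B'^{\leq4N}$. Both of these spaces inject into $E$, since $2n>4N$. Therefore
\[\rho(b)=0\iff\rho(x)=0\iff\rho(b')=0.\]
Generating relations of either module are of this form. So are the relations which express $1$ and the products of two generators as linear combinations of the generators. Hence $b_k\mapsto b_k'$ defines an isomorphism of $Q$-algebras.

Finally, the two surjections from the free bigraded $Q$-module on the $x_k$ onto $B$ and $B'$ have the same kernel. This kernel is homogeneous for both gradings, and the quotient is the required $\mathbb B$.
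\end{proof}

\begin{thm}\label{thm:mod2}
Let $\varphi\colon H_T^*(X)\to H_T^*(Y)$ be an isomorphism, $U$ a subtorus and $C$ a component of $X^U$. Then
\[H_T^*(C)\cong_2H_T^*(\varphi_U(C)).\]
More precisely, the two algebras arise from the two gradings of a bigraded $R$-algebra as in Lemma \ref{lem:bigrading}.
\end{thm}

\begin{proof}
Write $T=U\times L$, $B=H_L^*(C)$ and $B'=H_L^*(\varphi_U(C))$. These algebras are finitely generated. Clearing denominators in \eqref{eq:localiso} and in its inverse, we find $s\in S_U$ with
\[(R_U\otimes B)[s^{-1}]\cong(R_U\otimes B')[s^{-1}].\]
Evaluate at $u\in\fu$ with $s(u)\neq0$ and divide by $\fm^n$, where $\fm=R_L^{>0}$. The image of $s$ is a unit of $R_L/\fm^n$. Hence $B/\fm^nB\cong_2B'/\fm^nB'$ for all $n$. Apply Lemma \ref{lem:bigrading} with $Q=R_L$, and tensor with $R_U$, placed in diagonal bidegrees.
\end{proof}

This gives a description of the essential strata without derivations. It also shows that every stratum has, up to regrading, the equivariant cohomology of an essential one.

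\begin{cor}
For every stratum $C$ we have $H_T^*(C)\cong_2H_T^*(C^{\kappa(C)})$. A stratum $C$ is essential if and only if there is no stratum $D\subsetneq C$ with $H_T^*(D)\cong_2H_T^*(C)$.
\end{cor}

\begin{proof}
For the first statement, apply Theorem \ref{thm:mod2} to $H_T^*(C)\cong H_T^*(\widetilde C)$ and $U=\kappa(C)$. If $C$ is not essential, we can thus take $D=C^{\kappa(C)}$. Conversely, if $D$ exists, then $\lambda(C)\subsetneq\lambda(D)\subset\kappa(D)=\kappa(C)$.
\end{proof}

The grading cannot be recovered in general \cite[Example 4.5]{GZ}. In fact, no property of a fixed point component beyond the one in Theorem \ref{thm:mod2} can be recovered.

\begin{prop}\label{prop:converse}
Let $T$ be nontrivial, and let $F,F'$ be finite connected CW complexes with $H^*(F)\cong_2H^*(F')$. There are equivariantly formal $T$-spaces $X,Y$ with $X^T=F\sqcup\{*\}$ and $Y^T=F'\sqcup\{*\}$, and an isomorphism $\varphi\colon H_T^*(X)\to H_T^*(Y)$ with $\varphi_T(F)=F'$.
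\end{prop}

\begin{proof}
Letting $T$ act through a character, we may assume $T=S^1$ and $R=\Q[t]$. By Lemma \ref{lem:bigrading} with $Q=\Q$, there are homogeneous bases $x_k$ of $H^*(F)$ and $x_k'$ of $H^*(F')$, of degrees $d_k\equiv d_k'\bmod2$, such that $x_k'\mapsto x_k$ is an algebra isomorphism. Then
\[\psi\colon H^*(F')[t^{\pm1}]\longrightarrow H^*(F)[t^{\pm1}],\qquad x_k'\longmapsto t^{(d_k'-d_k)/2}x_k,\]
is an isomorphism of graded algebras. Fix $c\geq0$ such that all $m_k=c+(d_k'-d_k)/2$ are positive.

Let $\C$ be the standard representation, and let $S^V$ denote the one-point compactification of a representation $V$. For large $N$ put $Y=F'_+\wedge S^{\C^{N+c}}$ and $X_0=F_+\wedge S^{\C^N}$. By the Thom isomorphism, restriction to the fixed points identifies their reduced equivariant cohomologies with $t^{N+c}H^*(F')[t]$ and $t^NH^*(F)[t]$.

Rational stable homotopy agrees with rational homology. So there are stable maps $g_k\colon S^{d_k}\to F_+$ which represent nonzero multiples of the basis dual to the $x_k$. Put
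\[Z_k=S(\C^{m_k})_+\wedge S^{d_k}\wedge S^{\C^N}.\]
The collapse $S(\C^{m_k})_+\to S^0$ and $g_k$ give an equivariant map $\Sigma^rZ_k\to\Sigma^rX_0$ for some $r$. The complex $Z_k$ is free away from the base point and has dimension $2N+d_k+2m_k-1$. The equivariant map $X_0\to\Omega^r\Sigma^rX_0$ is $(4N-1)$-connected by Freudenthal's theorem. For large $N$, induction over the free cells therefore desuspends our map, up to equivariant homotopy, to a map $Z_k\to X_0$.

The module $\widetilde H_T^*(Z_k)$ is a shifted copy of $\Q[t]/(t^{m_k})$. The class $t^Nx_j$ is sent to a generator if $j=k$, and to zero otherwise. Hence the reduced mapping cone $X$ of $\bigvee_kZ_k\to X_0$ has fixed point set $F_+$ and
\[\widetilde H_T^*(X)=\bigoplus_kt^{N+m_k}\Q[t]x_k=\psi\big(\widetilde H_T^*(Y)\big).\]
This module is free, and adjoining units to $\psi^{-1}$ gives $\varphi$.
\end{proof}

We now give a condition under which both the gradings and the restriction maps are encoded. Let $F_1,\ldots,F_k$ be the components of $X^T$. For $P\subset\{1,\ldots,k\}\setminus\{i\}$ put
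\[I_i(P)=\{a|_{F_i}\mid a\in H_T^*(X),\ a|_{F_j}=0\text{ for all }j\in P\}\subset H_T^*(F_i).\]
We call $P_1,\ldots,P_k$ \emph{admissible} if $I_i(P_i)=e_iH_T^*(F_i)$ for some homogeneous $e_i$, for every $i$. If all maps $H_T^*(X)\to H_T^*(F_i)$ are surjective, then $P_1=\cdots=P_k=\emptyset$ is admissible. This is the situation of \cite[Theorem 4.6]{GZ}.

\begin{thm}\label{thm:diagram}
Let $\varphi\colon H_T^*(X)\to H_T^*(Y)$ be an isomorphism, where these algebras are torsion-free over $R$. Number the fixed point components compatibly with $\varphi_T$, and suppose that some $P_1,\ldots,P_k$ is admissible for both $X$ and $Y$. Then there are graded isomorphisms $H_T^*(C)\to H_T^*(\varphi_U(C))$, for all subtori $U$ and all components $C$ of $X^U$, which commute with $\varphi$ and with all restriction maps.
\end{thm}

\begin{proof}
Put $A=H_T^*(X)$. By Lemma \ref{lem:regular} and torsion-freeness, we have
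\[H_T^*(X^U)\subset S_U^{-1}A\subset S_T^{-1}A=\prod_iS_T^{-1}H_T^*(F_i).\]
We describe all the algebras in question as subalgebras of the right hand side.

First, $I_i(P_i)=1_{F_i}\cdot\{a\in A\mid1_{F_j}a=0\text{ for }j\in P_i\}$. By localization this set contains $s1_{F_i}$ for some $s\in S_T$. So $e_i$ is invertible in $S_T^{-1}H_T^*(F_i)$, and in particular has even degree. It follows that
\[H_T^*(F_i)=\{q\in1_{F_i}S_T^{-1}A\mid qI_i(P_i)\subset I_i(P_i)\}.\]
Second, by \eqref{eq:kuenneth} the quotient $H_T^*(X^T)/H_T^*(X^U)$ has the form $R_U\otimes N$. Thus $S_U$ acts injectively on it, and
\[H_T^*(X^U)=S_U^{-1}A\cap H_T^*(X^T).\]
Finally $H_T^*(C)=1_CH_T^*(X^U)$, and restriction to a stratum $D\subset C$ is multiplication by $1_D$. The same formulas hold for $Y$, and $S_T^{-1}\varphi$ preserves them.
\end{proof}

\begin{cor}\label{cor:hamiltonian}
Let $(M,\omega,\mu)$ and $(M',\omega',\mu')$ be closed Hamiltonian $T$-manifolds. Every isomorphism $\varphi\colon H_T^*(M)\to H_T^*(M')$ induces a label preserving isomorphism $\chi(M)\cong\chi(M')$. If $\varphi\otimes\RR$ sends $[\omega-\mu]$ to $[\omega'-\mu']$, then the conclusion of Theorem \ref{thm:diagram} holds.
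\end{cor}

\begin{proof}
Hamiltonian actions are equivariantly formal \cite{K}. On a stratum $C$ whose label has codimension $1$, a generic component of $\mu$ is nonconstant. So $C^T$ is disconnected and $H^*(C)\not\cong_2H^*(C^T)$. The first statement follows from Corollary \ref{cor:manifold} and Theorem \ref{thm:poset}.

Restriction to a point of $F_i$ is the quotient of $S_T^{-1}H_T^*(F_i)$ by its nilpotent elements, so it commutes with $\varphi$. It sends $[\omega-\mu]$ to $-\mu(F_i)$. Hence $\mu(F_i)=\mu'(\varphi_T(F_i))$. Choose a vector $\xi$ which is generic for both actions, and put $f=\langle\mu,\xi\rangle$ and $P_i=\{j\mid f(F_j)<f(F_i)\}$.

We use the following facts from equivariant Morse theory, see \cite{K} and \cite[Section 2]{TW}. The algebra $H_T^*(M)$ surjects onto the equivariant cohomology of each regular sublevel set of $f$, and the latter injects into that of its fixed point set. The classes on $\{f<f(F_i)+\varepsilon\}$ which vanish on $\{f<f(F_i)-\varepsilon\}$ restrict on $F_i$ to exactly the multiples of the equivariant Euler class of the negative normal bundle. Together these say that $P_1,\ldots,P_k$ is admissible for $M$. The same argument applies to $M'$, with the same sets $P_i$.
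\end{proof}

This applies, for example, to a circle acting on the quadric $Q^4$ with fixed point set $(S^2\times S^2)\sqcup S^0$, for which the surjectivity hypothesis of \cite{GZ} fails. In the K\"ahler case the symplectic class is not needed to recover the individual algebras.

\begin{thm}\label{thm:kaehler}
Let $M,M'$ be compact K\"ahler manifolds with Hamiltonian $T$-actions by holomorphic isometries, and let $\varphi\colon H_T^*(M)\to H_T^*(M')$ be an isomorphism. For corresponding strata $C,C'$ there are graded isomorphisms $H_T^*(C)\cong H_T^*(C')$ and $H^*(C)\cong H^*(C')$.
\end{thm}

\begin{proof}
Let $\mathbb B$ be the bigraded algebra of Theorem \ref{thm:mod2}, and put $H=(\mathbb B/R^{>0}\mathbb B)\otimes\RR$. By equivariant formality, $H$ is $H^*(C;\RR)$ in the first grading and $H^*(C';\RR)$ in the second. The K\"ahler classes $\omega,\omega'\in H$ of $C,C'$ are even and nilpotent. So they lie in degrees $\geq2$ for both gradings. The hard Lefschetz property is a Zariski open condition. For generic $c\in\RR$, the degree $2$ component of $\eta=\omega+c\omega'$ therefore has this property for each of the two gradings.

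A nilpotent operator $\eta$ has a unique finite increasing filtration $W$ such that $\eta W_l\subset W_{l-2}$ and $\eta^l\colon\mathrm{Gr}^W_l\to\mathrm{Gr}^W_{-l}$ is bijective for all $l\geq0$ \cite[Proposition 1.6.1]{D}. Let $d,d'$ be the complex dimensions of $C,C'$. Uniqueness gives
\[\bigoplus_{i\geq d-l}H^{i,j}=W_l=\bigoplus_{j\geq d'-l}H^{i,j}\qquad\text{for all }l.\]
The least $l$ with $W_l=H$ is $d=d'$. It follows that $H^{i,j}=0$ for $i\neq j$. So $\mathbb B$ is generated over $R$ in diagonal bidegrees, and its two gradings coincide.
\end{proof}

\section{Remarks on individual actions}\label{sec:individual}

Call a stratum $C$ of $X$ with label $U$ \emph{persistent} if $\varphi_U(C)$ has label $U$ for every compact $T$-space $Y$ and every isomorphism $\varphi\colon H_T^*(X)\to H_T^*(Y)$. By Theorem \ref{thm:poset}, essential strata are persistent, and an inessential $C$ is not persistent in $X=C$.

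For circle actions the two notions agree in every $X$. Indeed, an inessential stratum is then a component of $X$, and Lemma \ref{lem:split} allows us to replace the action on it by the trivial one. In higher rank, Zoller \cite{Z} has characterized the algebras of $T$-simply connected finite $T$-CW complexes by the existence of certain diagrams of algebras. The following examples show that the search for such diagrams, and with it persistence, is an arithmetic problem.

Let $T=T^2$ and $R=\Q[x,y]$, where $x,y$ is a basis of the weight lattice. Fix $m,n\geq1$, and let $V=\C^n$ with weight $x$. For $a\in\Q^m$ let $W_a=\C^m$, with weights which are nonzero multiples of the forms $y+a_ix$. Put
\[X_a=(S^2\times S^V)\cup_{S^2}S(\RR^3\oplus W_a),\]
where $S^2\times\{0\}$ is identified with $S(\RR^3)$. Let $U$ be the circle with $\fu=\ker(y+a_1x)$. The stratum $C=S(\RR^3\oplus W_a^U)$ has label $U$. It is an even-dimensional sphere with fixed point set $S^2$, so it is not essential by Proposition \ref{prop:codim1}.

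\begin{thm}\label{thm:pte}
The inessential stratum $C$ is persistent in $X_a$ if and only if every $b\in\Q^m$ with
\begin{equation}\label{eq:pte}
\sum_ib_i^k=\sum_ia_i^k\qquad(1\leq k<n)
\end{equation}
has $a_1$ among its entries.
\end{thm}

\begin{proof}
Put $e_a=\prod_i(y+a_ix)$. The fixed point set is $S^2\times\{0,\infty\}$. By the Thom isomorphism and Mayer--Vietoris, restriction to it identifies $A_a=H_T^*(X_a)$ with
\[\{(p_1+q_1z,\ p_2+q_2z)\mid p_1\equiv p_2,\ q_1\equiv q_2\bmod x^n,\ e_a\mid q_1\}\subset R[z]/(z^2)\times R[z]/(z^2).\]
This algebra has the $R$-basis $1$, $\tau=(0,x^n)$, $u=(e_az,e_az)$, $v=(0,x^nz)$, with products
\[\tau^2=x^n\tau,\qquad\tau v=x^nv,\qquad\tau u=e_av,\qquad u^2=uv=v^2=0.\]
Its nilpotent elements form the submodule $Ru+Rv$.

By Newton's identities, \eqref{eq:pte} is equivalent to $e_b=e_a+wx^n$ for some homogeneous $w$. In that case, replacing $u$ by $u+wv$ shows that $A_a\cong A_b$. If $a_1$ is not an entry of $b$, then $X_b^U=X_b^T$, and $C$ is not persistent.

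For the converse, let $Y$ be any compact $T$-space with an isomorphism $A_a\cong H_T^{\mathrm{ev}}(Y)$. By localization, $Y^T$ has two components $F_1,F_2$, corresponding to $0$ and $\infty$, and $H^{\mathrm{ev}}(F_i)=\Q[z_i]/(z_i^2)$ with $|z_i|\geq2$. As $A_a$ is free, it embeds in $H_T^{\mathrm{ev}}(Y^T)$, and
\[u=(fz_1,gz_2),\qquad v=(0,hz_2)\]
with nonzero homogeneous polynomials $f,g,h$. Their polynomial degrees satisfy $\deg f\leq m$ and $\deg h\leq n$. The relation $\tau u=e_av$ gives $x^ng=e_ah$, so $x^n$ divides $h$. After rescaling $z_2$ we have $h=x^n$ and $g=e_a$.

By localization, $(sz_1,0)\in A_a$ for some $s\in S_T$. This element is nilpotent, so $f$ divides $s$. Therefore
\[f=c\,x^j\prod_{i=1}^{m'}(y+b_ix)\]
with $c\in\Q^\times$, $b_i\in\Q$ and $m'\leq m$.

Let $K$ be the circle on which $x$ vanishes. By \eqref{eq:kuenneth}, the image of $H_T^*(Y^K)$ in $H_T^*(Y^T)$ is stable under $\partial=\partial/\partial y$. Hence so is $S_K^{-1}A_a$. Thus $\partial u=pu+qv$ with $p,q\in S_K^{-1}R$. The two components of this equation read $\partial f=pf$ and $\partial e_a=pe_a+qx^n$. Expanding in $\Q(y)[[x]]$, we find
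\[\frac{qx^n}{e_a}=\frac{\partial e_a}{e_a}-\frac{\partial f}{f}=\sum_{k\geq0}(-1)^k\Big(\sum_{i=1}^ma_i^k-\sum_{i=1}^{m'}b_i^k\Big)\frac{x^k}{y^{k+1}}.\]
The left hand side is divisible by $x^n$. The term $k=0$ gives $m'=m$, and the following terms give \eqref{eq:pte}.

If the condition in the theorem holds, then $y+a_1x$ divides $f$. Suppose that the component of $Y^U$ containing $F_1$ has label $T$, so that it equals $F_1$. By localization, $(sz_1,0)\in A_a$ for some $s\in S_U$. Then $f$ divides $s$, which is impossible as $f$ vanishes on $\fu$. So this component has label $U$, and $C$ is persistent.
\end{proof}

If $m<n$, then \eqref{eq:pte} forces $b$ to be a permutation of $a$, and $C$ is persistent. The smallest case is $X_a=(S^2\times S^4)\cup_{S^2}S^4$.

If $m=n$, then \eqref{eq:pte} says that $e_b-e_a$ is a constant multiple of $x^m$. So either $b$ is a permutation of $a$, or the two have no entry in common. Hence $C$ fails to be persistent exactly when $a$ is, after clearing denominators, one side of an ideal solution of the Prouhet--Tarry--Escott problem. This means a pair of different multisets of $m$ integers with equal power sums in degrees $1,\ldots,m-1$. Whether such solutions exist for all $m$ is a long-standing question, see \cite{BI}.

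\begin{rem}
Inessential persistent strata also occur in closed orientable manifolds. Let $N$ be the complement of an open invariant tubular neighbourhood of $S(W_a)\times\{\infty\}$ in $S(\RR^3\oplus W_a)\times S^V$. It is an even-dimensional manifold with boundary which is equivariantly homotopy equivalent to $X_a$. Let $M=\partial(N\times D^2)$, with smoothed corners. It is the double of $N\times[0,1]$ and retracts onto $N$.

By Lefschetz duality, $H^*(M,N)\cong H_{\dim M-*}(X_a)$ is concentrated in odd degrees. Hence $M$ is equivariantly formal and $H_T^{\mathrm{ev}}(M)=A_a$. The stratum $C\times S^1$ of $M$ has fixed point set $S^2\times S^1$, so it is not essential. The converse direction in the proof above used only the even part of the cohomology. Therefore $C\times S^1$ is persistent whenever $m<n$.
\end{rem}

\end{document}
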